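\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=29mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathbb R^n_+}
\newcommand{\cL}{\mathcal L}

\title[A short proof of a half-space Liouville theorem]
{A short proof of the Liouville theorem\\ for monotone solutions in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dupaigne, Sirakov and Souplet proved that the Dirichlet problem for
$-\Delta u=f(u)$ in a half-space has no positive solution that is monotone in
the normal direction, when $f(u)=u^p$ with $p>1$ and, more generally, when
$f\not\equiv0$ is nonnegative and convex with $f(0)=0$. We give a short,
self-contained proof. It rests on a one-line identity for a first-order
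expression in $u$. It needs no Moser iteration, no limiting profile, and no
result from the regularity theory of stable solutions. It applies whenever
$f\in C^1$, $f(0)=0$, and $f(s)/s$ is nondecreasing and somewhere positive. In
particular, $f$ may change sign.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $\Hs=\{x\in\R^n: x_n>0\}$. We consider classical solutions
$u\in C^2(\Hs)\cap C(\overline{\Hs})$ of
\begin{equation}\label{pb}
-\Delta u=f(u),\quad u\ge0\quad\text{in }\Hs,
\qquad u=0\quad\text{on }\partial\Hs .
\end{equation}

\begin{theorem}\label{main}
Let $f\in C^1([0,\infty))$ satisfy
\begin{equation}\label{hyp}
f(0)=0,\qquad \frac{f(s)}{s}\ \text{is nondecreasing on }(0,\infty),\qquad
f(s_0)>0\ \text{for some }s_0>0 .
\end{equation}
If $u$ solves \eqref{pb} and $\partial_nu\ge0$, then $u\equiv0$.
\end{theorem}

No bound or growth condition on $u$ is assumed. (The case $n=1$ follows by
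adding a dummy variable.) Every nonnegative convex $f\not\equiv0$ with $f(0)=0$
satisfies \eqref{hyp}.

The following monotonicity result is known from the method of moving planes
\cite{BCN,F2}: if $f$ is locally Lipschitz on $[0,\infty)$ and $f(0)\ge0$, then
a positive solution of \eqref{pb} that is bounded on every strip $\{0<x_n<T\}$
satisfies $\partial_nu>0$. Under \eqref{hyp}, nontrivial solutions are positive
by the strong maximum principle. So, exactly as in \cite[Remark~1.1]{DSS},
Theorem~\ref{main} has the following consequence.

\begin{corollary}\label{cor}
For $f$ as in Theorem~\ref{main}, the only solution of \eqref{pb} that is
bounded on every strip $\{0<x_n<T\}$ is $u\equiv0$.
\end{corollary}

These two statements contain Theorem~1.1, Corollary~1.2 and Theorem~1.3 of
\cite{DSS}.

\subsection*{Previous results}
For $f(u)=u^p$, Gidas and Spruck \cite{GS} excluded positive solutions when
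$1<p\le (n+2)/(n-2)$. Bounded solutions were excluded in larger ranges by Dancer
\cite{D} and Farina \cite{F1}, and for all $p>1$ by Chen, Lin and Zou
\cite{CLZ}. We know of two proofs that cover unbounded monotone solutions and
general convex $f$ in all dimensions.

\begin{itemize}
\item Dupaigne, Sirakov and Souplet \cite{DSS} proved Theorem~\ref{main} for
nonnegative convex $f\in C^1([0,\infty))\cap C^2(0,\infty)$. They show that
$\partial_n^2u\ge0$ by a Moser-type iteration for the function
$\partial_n^2u/((1+x_n)\partial_nu)$ of \cite{CLZ}. For general $f$ they use the
interior and boundary $H^1$ estimates for stable solutions of Cabr\'e, Figalli,
Ros-Oton and Serra \cite{CFRS}.

\item Li and Souplet \cite[Theorem~1.2]{LS} recently proved Theorem~\ref{main}
for all nonnegative $f$ satisfying \eqref{hyp}. Using the interior estimate of
\cite{CFRS}, they show that $U=\lim_{x_n\to\infty}u$ is an $H^1_{\rm loc}$ weak
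solution in $\R^{n-1}$. They apply Kato's inequality to $(u-x_nU/T)_+$ on a
strip of height $T$ and project onto the first sine mode. They conclude with a
form bound for the possibly singular potential $f(U)/U$ and a cutoff iteration.
\end{itemize}

For pure powers, longer arguments exclude solutions that are stable outside a
compact set \cite{DFP}, and there are extensions to the Lane--Emden system
\cite{LS,CHZ}. We do not treat those problems.

\subsection*{What is new}
The contribution of this note is the proof, which is simpler in two respects.

First, let $\cL=\Delta+f'(u)$, $a=k\cot(k(1+x_n))$ and $\psi=au-\partial_nu$.
Then
\[
\cL\psi=a\,\bigl(uf'(u)-f(u)\bigr)+2(k^2+a^2)\,\psi .
\]
This identity replaces the normal convexity argument and the iteration of
\cite{DSS}. It likewise replaces the limiting profile, the projection and the
form bound of \cite{LS}. As in \cite{LS}, working in a finite strip provides a
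coercive term, but here that term appears pointwise. A single test function
then gives $\psi\le0$, and letting $k\to0$ shows that $u$ grows at least
linearly in $x_n$. The only a priori information needed is an interior $L^2$
bound on $u$.

Second, we prove that bound directly, in two lines for $f(u)=u^p$ and in less
than a page in general. Thus \cite{CFRS} is not used. The proof of
Theorem~\ref{main} quotes only textbook facts \cite{GT}: linear elliptic
regularity, the strong maximum principle, Hopf's lemma and Sobolev's inequality.

As a by-product, the assumption $f\ge0$ of \cite{DSS,LS} disappears. For
example, Theorem~\ref{main} covers $f(u)=u^p-u$ for every $p>1$.

\section{Set-up and two lemmas}

From now on we suppose, for contradiction, that $u\not\equiv0$ satisfies the
assumptions of Theorem~\ref{main}. We write $s_+=\max(s,0)$ and
\[
v=\partial_nu,\qquad \cL=\Delta+f'(u).
\]
By elliptic regularity, $u\in C^1(\overline{\Hs})\cap W^{3,r}_{\rm loc}(\Hs)$ for
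all $r<\infty$, and $\cL\,\partial_iu=0$ a.e.\ for each $i$. We have $v\ge0$,
and $v\not\equiv0$ by the boundary condition. The strong maximum principle gives
$v>0$ in $\Hs$, and hence $u>0$ in $\Hs$. Since $f(u)/u$ is locally bounded up
to the boundary, Hopf's lemma then gives
\begin{equation}\label{vpos}
v>0\quad\text{in }\overline{\Hs}.
\end{equation}
Also, because $f(s)/s$ is nondecreasing,
\begin{equation}\label{Lu}
\cL u=uf'(u)-f(u)\ge0 .
\end{equation}

The first lemma is a form of the classical fact that monotone solutions are
stable.

\begin{lemma}\label{stab}
Let $\Omega\subset\Hs$ be open, let
$\psi\in C^1(\Omega)\cap W^{2,2}_{\rm loc}(\Omega)$, and let $\eta$ be Lipschitz
on $\R^n$. If $\psi_+\eta$ vanishes outside a compact subset of $\Omega$, then
\[
\int_\Omega\eta^2\,\psi_+\,\cL\psi\le\int_\Omega\psi_+^2\,|\nabla\eta|^2 .
\]
\end{lemma}

\begin{proof}
Let $\theta=\psi/v$. Then
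$\operatorname{div}(v^2\nabla\theta)=v\Delta\psi-\psi\Delta v=v\,\cL\psi$.
Multiplying by $\theta_+\eta^2$ and integrating by parts, we get
\[
\int_\Omega\eta^2\psi_+\cL\psi
=-\int_\Omega v^2\bigl(\eta^2|\nabla\theta_+|^2
+2\eta\,\theta_+\nabla\theta_+\cdot\nabla\eta\bigr)
\le\int_\Omega v^2\theta_+^2|\nabla\eta|^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{L2}
There are constants $R\ge4$ and $C$ such that
$\int_{B_1(y)}u^2\le C$ whenever $y_n>R$.
\end{lemma}

In the proofs of Lemma~\ref{L2}, $C$ denotes constants independent of $y$, and
$\zeta(x)=(2-|x-y|)_+$. Thus $|\nabla\zeta|\le1$, $\zeta\ge1$ on $B_1(y)$, and
$\zeta=0$ outside $B_2(y)$.

\begin{proof}[Proof of Lemma~\ref{L2} for $f(u)=u^p$, $p>1$]
This case is standard; cf.\ \cite{F1}. Take $R=4$ and apply Lemma~\ref{stab} in
$\Hs$ with $\psi=u$ and $\eta=\zeta^m$, where $m=\frac{p+1}{p-1}$. Since
$(m-1)(p+1)=2m$, H\"older's inequality on $B_2(y)$ gives
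\[
(p-1)\int u^{p+1}\zeta^{2m}\le m^2\int u^2\zeta^{2m-2}
\le C\Bigl(\int u^{p+1}\zeta^{2m}\Bigr)^{2/(p+1)} .
\]
As $2/(p+1)<1$, all three terms are bounded independently of $y$.
\end{proof}

The general case is proved in Section~\ref{sec:L2}, which is independent of
Section~\ref{sec:main}.

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Fix $k\in(0,1)$. Since $u$ increases with $x_n$, Lemma~\ref{L2} gives
$\int_{B_1(y)\cap\Hs}u^2\le C$ for all $y\in\R^n$. Hence
\begin{equation}\label{finite}
\int_{\Hs}u^2e^{-2k|x|}<\infty .
\end{equation}

Let $T=\frac{\pi}{2k}-1$ and $S=\{0<x_n<T\}$, and define
\[
a(t)=k\cot\bigl(k(1+t)\bigr)\quad(0\le t\le T),\qquad
\psi=a(x_n)\,u-v\quad\text{in }\overline S .
\]
Then $0\le a\le1$, $a(T)=0$ and $a'=-(k^2+a^2)$, so that $a''=-2aa'$. Since
$\cL v=0$,
\begin{equation}\label{key}
\cL\psi=a\,\cL u+2a'v+a''u=a\,\cL u-2a'(au-v)=a\,\cL u+2(k^2+a^2)\,\psi .
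\end{equation}
By \eqref{Lu}, it follows that $\psi_+\cL\psi\ge2k^2\psi_+^2$ in $S$.

The product $au$ vanishes on both faces of $S$, so $\psi=-v<0$ on $\partial S$
by \eqref{vpos}. For $\delta>0$, the function $\eta=(e^{-k|x|}-\delta)_+$ has
bounded support. Hence $\psi_+\eta$ vanishes outside a compact subset of $S$,
and Lemma~\ref{stab} yields
\[
2k^2\int_S\psi_+^2\,\bigl(e^{-k|x|}-\delta\bigr)_+^2
\le k^2\int_S\psi_+^2\,e^{-2k|x|}=:k^2I .
\]
Because $\psi_+\le u$, \eqref{finite} shows that $I<\infty$. Letting
$\delta\downarrow0$ gives $2I\le I$, so $I=0$. In other words,
\[
\partial_nu\ge k\cot\bigl(k(1+x_n)\bigr)\,u
\qquad\text{for }0<x_n<\tfrac{\pi}{2k}-1 .
\]

Letting $k\to0$ at a fixed point, we obtain $(1+x_n)\,\partial_nu\ge u$ in
$\Hs$. Thus the positive function $u/(1+x_n)$ is nondecreasing in $x_n$.
Therefore $\int_{B_1(te_n)}u^2\to\infty$ as $t\to\infty$, which contradicts
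Lemma~\ref{L2}. \qed

\medskip
For the Lane--Emden equation, the proof is now complete.

\section{Proof of Lemma~\ref{L2} for general $f$}\label{sec:L2}

Let $c=f(s_0)/s_0>0$ and $F(s)=\int_0^sf$. By \eqref{hyp}, $f(s)\ge cs$ for
$s\ge s_0$, and $2F(s)\le sf(s)$ for all $s\ge0$. Hence there are constants
$K,M>0$ such that
\begin{equation}\label{fF}
f(s)+K\ge cs,\qquad \tfrac c2\,s^2\le 2F(s)+M\le sf(s)+M\qquad(s\ge0).
\end{equation}
Define
\[
W=\bigl(|\nabla u|^2+2F(u)+M\bigr)^{1/2}.
\]
Then $W\ge|\nabla u|\ge v>0$, so $W\in C^1(\Hs)$. Since $W^2\ge\frac c2u^2$, it
suffices to bound $W$ in $L^2(B_1(y))$.

\medskip\noindent
\textbf{Step 1: an $L^1$ bound.}
Fix $R\ge4$ so large that the first Dirichlet eigenvalue $\lambda$ of $-\Delta$
on a ball of radius $R$ is at most $c/2$. Let $y_n>R$, and let $\varphi>0$ be
the first eigenfunction on $B_R(y)$, with $\int\varphi=1$. Since $u\ge0$ and the
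outer normal derivative of $\varphi$ is nonpositive, Green's formula and
\eqref{fF} give
\[
\int(f(u)+K)\,\varphi\le\lambda\int u\,\varphi+K
\le\frac12\int(f(u)+K)\,\varphi+K .
\]
So $\int(f(u)+K)\varphi\le2K$. As $f(u)+K\ge cu\ge0$, we obtain
$\int_{B_3(y)}(u+|f(u)|)\le C$.

It follows that $\int_{B_2(y)}|\nabla u|\le C$. Indeed, the Newtonian potential
of $f(u)\mathbf 1_{B_3(y)}$ is bounded in $W^{1,1}(B_3(y))$, because the kernel
and its gradient are locally integrable. It differs from $u$ by a harmonic
function that is bounded in $L^1(B_3(y))$, and hence in $C^1(B_2(y))$.

By \eqref{fF}, $W\le|\nabla u|+u+|f(u)|+\sqrt M$. Therefore
\begin{equation}\label{WL1}
\int_{B_2(y)}W\le C .
\end{equation}

\medskip\noindent
\textbf{Step 2: a Caccioppoli inequality.}
At a given point, choose an orthonormal frame whose first vector is
$\nabla u/|\nabla u|$, and let $u_{ij}$ be the entries of $D^2u$ in that frame.
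From $\frac12\Delta|\nabla u|^2=|D^2u|^2-f'(u)|\nabla u|^2$ we get, almost
everywhere,
\[
|\nabla u|\,\cL|\nabla u|=|D^2u|^2-\bigl|\nabla|\nabla u|\bigr|^2
=\sum_{i\ge2}\sum_{j\ge1}u_{ij}^2 .
\]
On the other hand, $f(u)=-\Delta u$, so the entry $u_{11}$ cancels from
$\nabla W$:
\[
W\nabla W=D^2u\,\nabla u-(\Delta u)\nabla u
=|\nabla u|\Bigl(-\sum_{i\ge2}u_{ii},\ u_{21},\ \dots,\ u_{n1}\Bigr).
\]
Since $|\nabla u|\le W$, the Cauchy--Schwarz inequality gives
$|\nabla W|^2\le n\,|\nabla u|\,\cL|\nabla u|$. Lemma~\ref{stab} with
$\psi=|\nabla u|>0$ now yields
\begin{equation}\label{cacc}
\int\eta^2|\nabla W|^2\le n\int W^2|\nabla\eta|^2
\end{equation}
for every Lipschitz function $\eta$ with compact support in $\Hs$.

\medskip\noindent
\textbf{Step 3: conclusion.}
Let $m=n+2$ and $q=\frac{2m-2}{m-2}=2+\frac2n$. We use in turn the Sobolev
embedding $H^1_0(B_2(y))\subset L^q$, inequality \eqref{cacc} with
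$\eta=\zeta^m$, and H\"older's inequality with exponents $\frac m{m-2}$ and
$\frac m2$:
\begin{align*}
\|W\zeta^m\|_{L^q}^2
&\le C\int|\nabla(W\zeta^m)|^2\le C\int W^2\zeta^{2m-2}\\
&=C\int (W\zeta^m)^{2-2/m}\,W^{2/m}
\le C\,\|W\zeta^m\|_{L^q}^{2-2/m}\Bigl(\int_{B_2(y)}W\Bigr)^{2/m}.
\end{align*}
By \eqref{WL1}, $\|W\zeta^m\|_{L^q}\le C$. Since $q>2$ and $\zeta\ge1$ on
$B_1(y)$, we conclude that $\int_{B_1(y)}W^2\le C$. \qed

\section{Comments}

\subsection*{Sources of the ideas in Section~\ref{sec:L2}}
The eigenfunction test in Step~1 is classical and is also used in
\cite{DSS,LS}. Testing stability with $|\nabla u|\,\eta$ is due to Sternberg and
Zumbrun \cite{SZ}. The plan of using this test to gain integrability, and then
interpolating with $L^1$, is that of \cite{CFRS}; see \cite{HZZ} for
sign-changing $f$. The pointwise bound on the gradient of
$\frac12|\nabla u|^2+F(u)$ is known from the Allen--Cahn equation \cite{T}, and
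appears for general $f$ in \cite[Lemma~2.1]{HZZ}. The shortcut here is to take
the square root $W$, which satisfies the ordinary Caccioppoli inequality
\eqref{cacc}. No level-set estimate or iteration lemma is then needed.

\subsection*{Where the cotangent comes from}
Differentiating $-\Delta\log u-|\nabla\log u|^2=f(u)/u$ in $x_n$ shows that
$r=\partial_n\log u$ satisfies
\[
\Delta r+2\nabla\log u\cdot\nabla r\le0 .
\]
In one variable, the corresponding equation is the stationary Burgers equation
$a''+2aa'=0$. The function $a$ of Section~\ref{sec:main} is a decreasing
solution of it that vanishes at $x_n=T$, and the argument there is the
comparison $r\ge a$ in the strip. The limiting weight $1+x_n$ already appears in
\cite{CLZ}.

\subsection*{The last condition in \eqref{hyp} is necessary}
Suppose that $f\in C^1([0,\infty))$ satisfies the first two conditions in
\eqref{hyp} but not the third. Then $f'(0)s\le f(s)\le0$ for $s\ge0$. The
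solution of $-h''=f(h)$ with $h(0)=0$ and $h'(0)=1$ is therefore convex,
increasing and defined on $[0,\infty)$. So $u=h(x_n)$ is a positive monotone
solution of \eqref{pb}.

\begin{thebibliography}{99}

\bibitem{BCN} H.~Berestycki, L.~Caffarelli and L.~Nirenberg,
\emph{Further qualitative properties for elliptic equations in unbounded
domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{25} (1997), 69--94.

\bibitem{CFRS} X.~Cabr\'e, A.~Figalli, X.~Ros-Oton and J.~Serra,
\emph{Stable solutions to semilinear elliptic equations are smooth up to
dimension 9}, Acta Math. \textbf{224} (2020), 187--252.

\bibitem{CLZ} Z.~Chen, C.-S.~Lin and W.~Zou,
\emph{Monotonicity and nonexistence results to cooperative systems in the half
space}, J. Funct. Anal. \textbf{266} (2014), 1088--1105.

\bibitem{CHZ} Z.~Cheng, L.-H.~Huang and W.~Zou,
\emph{Nonexistence of positive solutions stable outside a compact set for the
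Lane--Emden system in a half-space}, arXiv:2611.10421 (2026).

\bibitem{D} E.~N.~Dancer,
\emph{Some notes on the method of moving planes},
Bull. Austral. Math. Soc. \textbf{46} (1992), 425--434.

\bibitem{DFP} L.~Dupaigne, A.~Farina and T.~Petitt,
\emph{Liouville-type theorems for the Lane--Emden equation in the half-space and
cones}, J. Funct. Anal. \textbf{284} (2023), 109906.

\bibitem{DSS} L.~Dupaigne, B.~Sirakov and Ph.~Souplet,
\emph{A Liouville-type theorem for the Lane--Emden equation in a half-space},
Int. Math. Res. Not. IMRN (2022), 9024--9043; arXiv:2003.11466.

\bibitem{F1} A.~Farina,
\emph{On the classification of solutions of the Lane--Emden equation on
unbounded domains of $\R^N$}, J. Math. Pures Appl. \textbf{87} (2007), 537--561.

\bibitem{F2} A.~Farina,
\emph{Some results about semilinear elliptic problems on half-spaces},
Math. Eng. \textbf{2} (2020), 709--721.

\bibitem{GS} B.~Gidas and J.~Spruck,
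\emph{A priori bounds for positive solutions of nonlinear elliptic equations},
Comm. Partial Differential Equations \textbf{6} (1981), 883--901.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed.,
Springer, 1983.

\bibitem{HZZ} L.-H.~Huang, Y.~Zhou and W.~Zou,
\emph{Interior regularity for stable solutions of semilinear elliptic equations
with sign-changing nonlinearities}, arXiv:2610.21641 (2026).

\bibitem{LS} Y.~Li and Ph.~Souplet,
\emph{Liouville theorem for monotone solutions of the Lane--Emden system in a
half-space}, arXiv:2611.02113 (2026).

\bibitem{SZ} P.~Sternberg and K.~Zumbrun,
\emph{Connectivity of phase boundaries in strictly convex domains},
Arch. Rational Mech. Anal. \textbf{141} (1998), 375--400.

\bibitem{T} Y.~Tonegawa,
\emph{On stable critical points for a singular perturbation problem},
Comm. Anal. Geom. \textbf{13} (2005), 439--459.

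\end{thebibliography}

\end{document}
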